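\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\supp}{\operatorname{supp}}

\title{Independence Sets and Products of Full-Scattering Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that full-scattering is preserved by
finite products.  It rests on one lemma: in a full-scattering system, every
infinite set of times contains independence sets of any prescribed finite
size.  We also simplify Xu's example of a $\Delta^*$-mixing system that is not
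full-scattering, using two symbols in place of four.
\end{abstract}

\maketitle

\section{Introduction}

By a system $(X,T)$ we mean a continuous map $T$ of a compact metric space $X$
onto itself.  Let $\Zp=\{0,1,2,\ldots\}$.  The complexity of a finite open
cover $\mathcal U$ along an infinite set $A=\{a_1<a_2<\cdots\}\subset\Zp$ is
\[
 c_A(\mathcal U,n)=N\left(\bigvee_{i=1}^nT^{-a_i}\mathcal U\right),
\]
where $N(\cdot)$ is the smallest size of a subcover.  Call $\mathcal U$
\emph{non-trivial} when none of its members is dense.  One says that $(X,T)$
is \emph{full-scattering} when $c_A(\mathcal U,n)\to\infty$ for all such $A$
and all non-trivial $\mathcal U$.

Blanchard, Host and Maass \cite{BHM} initiated the study of mixing through
the complexity of covers.  The version along sequences is due to Huang and Ye
\cite{HY}, who showed that full-scattering follows from strong mixing and
implies weak mixing.  They also compared it with a condition on the sets
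\[
 N(U,V)=\{n\in\Zp:U\cap T^{-n}V\neq\varnothing\}.
\]
A subset of $\Zp$ belongs to the family $\Delta^*$ if, for each infinite
$D\subset\Zp$, it contains a positive difference of two elements of $D$.
The system is \emph{$\Delta^*$-mixing} if $N(U,V)\in\Delta^*$, computed for
$T\times T$, whenever $U,V\subset X\times X$ are nonempty and open.
Full-scattering systems have this property, and the first two parts of
\cite[Question~1]{HY} ask the following.

\begin{question}[Huang--Ye]\label{ques:HY}
\mbox{}\par
\begin{enumerate}
\item Must a $\Delta^*$-mixing system be full-scattering?
\item Is full-scattering inherited by the product of two systems?
\end{enumerate}
\end{question}

Xu \cite[Theorems~1.2 and~1.3]{Xu} recently settled both parts, the first by a
subshift on four symbols.  Zhang and Zhou \cite{ZZ} then showed that no
counterexample to the first part can be minimal.  The purpose of this note is
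to give simpler proofs of Xu's results, in the following form.

\begin{theorem}\label{thm:counterexample}
Some subshift of $\{0,1\}^{\mathbb Z}$ is $\Delta^*$-mixing and fails to be
full-scattering.
\end{theorem}

\begin{theorem}[Xu]\label{thm:main}
If $(X_1,T_1),\ldots,(X_d,T_d)$ are full-scattering, then so is
$(X_1\times\cdots\times X_d,\,T_1\times\cdots\times T_d)$.
\end{theorem}

Like the proof in \cite{Xu}, our proof of Theorem~\ref{thm:main} uses weak
mixing, Ramsey's theorem, and the observation \cite[Lemma~4.1]{Xu} that a
single orbit visits any finitely many disjoint open sets at times taken from a
given infinite set.  The obstacle is that the order of these visits cannot be
prescribed.  Xu overcomes it by first proving the theorem for self-products
and then working in a power of $X$ indexed by a symmetric group.  A
compactness argument on infinite names connects the outcome with complexity.
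We choose the visited sets to be small neighborhoods of the coordinates of a
point with dense orbit in $X^m$.  The visiting times then form an independence
set, whatever their order, and a diagonal argument bounds the complexity from
below.  The self-product theorem, the permutations and the infinite names are
no longer needed.

The example keeps Xu's idea of forbidding a pattern on the translates of a
lacunary set and gluing two finite blocks.  Our pattern is just three $1$'s,
and the verification does not use Ramsey's theorem.  The example occupies
Section~\ref{sec:example}.  Theorem~\ref{thm:main} is proved, independently of
it, in Sections~\ref{sec:independence} and~\ref{sec:product}.

\section{A binary \texorpdfstring{$\Delta^*$}{Delta-star}-mixing subshift
without full-scattering}\label{sec:example}

In this section $B=\{1,2,4,8,\ldots\}$.  Note that $b\leq b'-b$ whenever
$b<b'$ lie in $B$.  For an integer $L\geq1$, let
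\[
 E_L=\{n\in\Zp:|n-b|>4L\text{ for all }b\in B\}.
\]

\begin{lemma}\label{lem:sparse}
Each $E_L$ belongs to $\Delta^*$.
\end{lemma}

\begin{proof}
Let $D\subset\Zp$ be infinite, and fix $d,d'\in D$ with $d'-d>8L$.  Suppose
that $e\in D$, $e>d'$, and that neither $e-d'$ nor $e-d$ lies in $E_L$.  These
two numbers are within $4L$ of some $b\in B$ and $b'\in B$, respectively, so
$0<b'-b\leq d'-d+8L$.  Hence $b\leq d'-d+8L$, and $e\leq d'+b+4L$ is bounded
in terms of $d,d',L$.  For all larger $e\in D$, one of the two differences
lies in $E_L$.
\end{proof}

Write $\supp(x)=\{t:x_t=1\}$ for $x\in\{0,1\}^{\mathbb Z}$, and define
\[
 X=\bigl\{x\in\{0,1\}^{\mathbb Z}:
 |\supp(x)\cap(k+B)|\leq2\text{ for all }k\in\mathbb Z\bigr\}.
\]
A violation of this condition involves only three coordinates, so $X$ is
closed.  The left shift $\sigma$ maps $X$ onto itself.

\begin{lemma}\label{lem:gluing}
If $U,V\subset X$ are nonempty and open, then $E_L\subset N(U,V)$ for all
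sufficiently large $L$.
\end{lemma}

\begin{proof}
Pick $x\in U$ and $y\in V$.  Let $L$ be so large that the cylinders of $X$
determined by $x$ and $y$ on $I=[-L,L]$ lie in $U$ and $V$, respectively.  Put
$P=\supp(x)\cap I$ and $Q=\supp(y)\cap I$.  Let $n\in E_L$.  Since $1\in B$,
we have $n>4L$, so $I$ and $n+I$ are disjoint.  The point $z$ with support
$P\cup(n+Q)$ agrees with $x$ on $I$, and $\sigma^nz$ agrees with $y$ on $I$.
It remains to check that $z\in X$.

If not, some $k+B$ contains three points of $P\cup(n+Q)$.  As $x,y\in X$, they
lie neither all in $P$ nor all in $n+Q$.  So two of them, $k+b<k+b'$, lie in
one of the intervals $I$, $n+I$, and the third, $k+c$, lies in the other.
Therefore
\[
 b\leq b'-b\leq2L,\qquad \bigl|\,|c-b|-n\,\bigr|\leq2L.
\]
If $c<b$, this gives $n\leq4L$.  If $c>b$, it gives $|n-c|\leq4L$.  Both are
impossible for $n\in E_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
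For nonempty open $U_1,U_2,V_1,V_2\subset X$, the set
\[
 N(U_1\times U_2,V_1\times V_2)=N(U_1,V_1)\cap N(U_2,V_2)
\]
contains some $E_L$ by Lemma~\ref{lem:gluing}.  By Lemma~\ref{lem:sparse},
$(X,\sigma)$ is $\Delta^*$-mixing.

Let $W_1,W_2,W_3\subset X$ be the cylinders on which $x_0x_1x_2$ equals $100$,
$101$, $110$.  They are nonempty, clopen and pairwise disjoint, so their
complements form a non-trivial open cover $\mathcal W$.  An orbit visiting all
three at times in $B$ would come from a point with three $1$'s on $B$, and $X$
has no such point.  Thus the three sets
$\bigcap_{b\in B}\sigma^{-b}(X\setminus W_j)$ cover $X$, and
$c_B(\mathcal W,n)\leq3$ for all $n$.
\end{proof}

\section{An independence lemma}\label{sec:independence}

Let $(X,T)$ be a system and let $V_1,\ldots,V_k\subset X$.  Following Kerr and
Li \cite[Definition~2.1]{KL}, we call an $m$-element set
$\{b_1,\ldots,b_m\}\subset\Zp$ an \emph{independence set} for
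$(V_1,\ldots,V_k)$ if
\[
 \bigcap_{j=1}^mT^{-b_j}V_{s(j)}\neq\varnothing
 \qquad\text{for all }s\in\{1,\ldots,k\}^m.
\]
The definition does not depend on how the set is enumerated.  Huang, Li and Ye
\cite{HLY} characterized weak mixing by the existence of infinite independence
sets.  Here finite ones suffice, but they must be found inside a prescribed
set of times.

We quote two facts, both of which are also used in \cite{Xu}.  A
full-scattering system is weakly mixing, that is, $T\times T$ is transitive
\cite[Theorem~2.3]{HY}.  If $(X,T)$ is weakly mixing, then
$(X^m,T\times\cdots\times T)$ is transitive for every $m$
\cite[Proposition~II.3]{Furstenberg}.  By Baire's theorem, every finite power
of a full-scattering system therefore has a point with dense forward orbit.

\begin{lemma}\label{lem:independence}
Let $V_1,\ldots,V_k$ be nonempty open subsets of a full-scattering system
$(X,T)$, and let $m\geq2$.  Then every infinite $B\subset\Zp$ contains an
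$m$-element independence set for $(V_1,\ldots,V_k)$.
\end{lemma}

\begin{proof}
This is clear if $X$ is a single point.  Otherwise, let $(z_1,\ldots,z_m)$
have dense forward orbit in $X^m$.  The $z_j$ are distinct, since equality of
two given coordinates defines a proper closed invariant subset of $X^m$.  For
each $s\in\{1,\ldots,k\}^m$, choose $n_s\in\Zp$ with $T^{n_s}z_j\in V_{s(j)}$
for all $j$.  There are finitely many $s$, so by continuity the $z_j$ have
pairwise disjoint closed neighborhoods $W_j$ such that
\begin{equation}\label{eq:W}
 T^{n_s}W_j\subset V_{s(j)}\qquad\text{for all $s$ and $j$}.
\end{equation}

The sets $X\setminus W_j$ form a non-trivial open cover $\mathcal W$.  Choose
$n$ with $c_B(\mathcal W,n)>m$, and let $B_n$ consist of the first $n$
elements of $B$.  Then some $x\in X$ lies in none of the $m$ sets
\[
 \bigcap_{b\in B_n}T^{-b}(X\setminus W_j),\qquad 1\leq j\leq m.
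\]
In other words, there are $b_1,\ldots,b_m\in B$ with $T^{b_j}x\in W_j$.  These
times are distinct because the $W_j$ are disjoint.  For every $s$,
\eqref{eq:W} gives
\[
 T^{b_j}(T^{n_s}x)=T^{n_s}(T^{b_j}x)\in V_{s(j)}\qquad(1\leq j\leq m).
\]
Hence $\{b_1,\ldots,b_m\}$ is an independence set.
\end{proof}

\section{Proof of the product theorem}\label{sec:product}

Recall Ramsey's theorem \cite[Theorem~A]{Ramsey}: if the $m$-element subsets
of an infinite set are colored with finitely many colors, then some infinite
subset has all its $m$-element subsets of one color.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Denote the product system by $(Z,R)$.  Fix a non-trivial open cover
$\mathcal U=\{U_1,\ldots,U_k\}$ of $Z$, an infinite set
$A=\{a_1<a_2<\cdots\}\subset\Zp$, and $m\geq2$.  We show that
$c_A(\mathcal U,n)>m$ for all large $n$.  Each $U_i$ is disjoint from some
nonempty open box $V_i=V_i^1\times\cdots\times V_i^d$.

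Some $m$-element set $\{b_1,\ldots,b_m\}\subset A$ is an independence set for
$(V_1^\ell,\ldots,V_k^\ell)$ in $X_\ell$ for all $\ell=1,\ldots,d$ at once.
If not, color each $m$-element subset of $A$ by an index $\ell$ for which it
is not one.  Ramsey's theorem gives an infinite $B\subset A$ whose $m$-element
subsets all have the same color $\ell$, contrary to
Lemma~\ref{lem:independence} for $X_\ell$.  Choosing points coordinate by
coordinate, we see that $\{b_1,\ldots,b_m\}$ is an independence set for
$(V_1,\ldots,V_k)$ in $Z$.

Let $n$ be so large that $b_1,\ldots,b_m\in\{a_1,\ldots,a_n\}$, and let
$C_1,\ldots,C_m$ be any members of $\bigvee_{t=1}^nR^{-a_t}\mathcal U$, with
repetitions allowed.  For each $j$ there is an index $s(j)$ such that
$C_j\subset R^{-b_j}U_{s(j)}$.  By independence, some $z\in Z$ satisfies
$R^{b_j}z\in V_{s(j)}$ for all $j$.  Since $V_{s(j)}$ is disjoint from
$U_{s(j)}$, the point $z$ lies in no $C_j$.  Thus $c_A(\mathcal U,n)>m$.
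\end{proof}

\begin{remark}
The last paragraph is a simple form of the usual lower bound for covering
numbers by independence in local entropy theory (compare \cite{KL}).  It
applies to any system, so the conclusion of Lemma~\ref{lem:independence}, for
all $m$ and all finite tuples of nonempty open sets, characterizes
full-scattering.  The proof also covers countable products, because the boxes
$V_1,\ldots,V_k$ restrict only finitely many coordinates.
\end{remark}

\end{document}
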